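\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bP{{\mathbb P}}
\newcommand\LL{{\mathbb L}}
\newcommand\kk{{\Bbbk}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\cV{{\mathcal V}}
\newcommand\sG{{\mathsf G}}
\newcommand\sH{{\mathsf H}}
\newcommand\sP{{\mathsf P}}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\ov{\overline}
\newcommand\ssm{\smallsetminus}
\newcommand\qn[1]{(#1)_{\LL}}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
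\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Motivic quantum Pieri rules for isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 14M15, 14N15, 14E18}

\begin{abstract}
We consider the variety of rational curves on a symplectic or orthogonal
Grassmannian which pass through two opposite Schubert cells and satisfy
a special Schubert condition, the line witnessing this condition being
part of the data. We compute its class in the localized Grothendieck
ring of varieties. The degree of the curves, the dimension of the
variety, and the position of the special condition are arbitrary, and
so is the ground field, if its characteristic is not two. We deduce a
closed formula for the Euler characteristics in all degrees. The case
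of dimension zero is the quantum Pieri rule.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $X$ be the Grassmannian of $m$-dimensional isotropic subspaces of a
symplectic or orthogonal vector space $V$. A special Schubert condition
requires a point $\Sigma$ of $X$ to contain some line of a given
subspace $L\subset V$. The quantum Pieri rules of Buch, Kresch, and
Tamvakis \cite{BKT} count the maps $f:\bP^1\to X$ of degree $d$ for
which $f(0)$ and $f(\infty)$ lie in two Schubert cells and $f(1)$
satisfies a special condition. They apply when the three conditions are
in general position and have the codimensions that make the number of
maps finite. This number is zero unless $d\le2$.

Our aim is to remove the hypotheses on the codimensions and on the
position of $L$. The pairs $(f,\ell)$, where $f(0)$ and $f(\infty)$ lie
in opposite Schubert cells and $\ell$ is a line in $f(1)\cap L$, then
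form a variety which can have any dimension. We determine its class in
the Grothendieck ring of varieties, with the class $\LL$ of the affine
line inverted, for every $d$ and in each of the Lie types C, B, and D.
We call the result a {\em motivic quantum Pieri rule}. It specializes to
formulas for the number of points over a finite field, for the
Hodge--Deligne polynomial, and for the Euler characteristic.

The rules of \cite{BKT} have been extended in several directions. Leung
and Li \cite{LeLi} treated the Chern classes of the tautological
subbundle. Equivariant Pieri rules were proved by Li and Ravikumar
\cite{LR} and by Samuel \cite{Sa}. Rules in quantum $K$-theory are known
for maximal isotropic Grassmannians \cite{BCP} and for the divisor class
on $\IG(2,2n)$ \cite{BPX}. Recently Lam \cite{Lam} and Spink and Tewari
\cite{ST} found nonnegative formulas for general Schubert structure
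constants; these concern finite intersections in degree zero. The
results closest to ours are two which deal with intersections of
positive dimension, again in degree zero. Ravikumar \cite{Ra} computed
the sheaf Euler characteristics of Pieri type triple intersections in
isotropic Grassmannians, and Fan, Guo, Su, and Xiong \cite{FGSX} proved
a Pieri formula for motivic Chern classes on Grassmannians of type A. We
know of no published formula for the classes studied here.

Some new phenomena appear in positive dimension. All degrees contribute,
but once the curves through two cells are factored out, the generating
series is a rational function of $q$. The powers of $2$ in \cite{BKT}
become classes of open subsets of intersections of quadrics, which need
not be polynomials in $\LL$. Finally, the rule for $L$ is coupled to the
rule for $L^\perp$. In the symplectic case it reads
\[
\sP_L=\sH_L+\LL^{\dim L-m+1}\,q\,\bigl([\bP^{m-1}]-\sP_{L^\perp}\bigr),
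\]
where $\sP_L$ is the Pieri operator and $\sH_L$ is an explicit finite
sum. As $\dim L$ varies, this one identity covers the Chern classes of
both tautological bundles.

We do not use kernels and spans of curves. Instead we modify the trivial
bundle $V\otimes\cO_{\bP^1}$ at the point $1$, in the direction of a
line of $L$, and count the isotropic subbundles of the modified bundles
in two ways. This is the argument which shows that Eisenstein series are
Hecke eigenfunctions (see \cite{BG}, and \cite{Ka} for motivic series),
applied to a part of the Hecke correspondence. The link between such
modifications and quantum multiplication goes back to Peterson
\cite{LS}. Our operators $T_w$ act on a parabolic version of Lusztig's
periodic module \cite{Lu}. The affine permutations that arise are akin
to the Pieri factors of Lam, Schilling, and Shimozono \cite{LSS} and of
Pon \cite{Po}, and the equations of the varieties attached to them are
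of the kind found in \cite[\S5]{BKT}.

We point out three limitations. The formulas contain signs, except in
dimension zero. We obtain no formula when the third Schubert condition
is arbitrary. On $\OG(n-1,2n)$, which has Picard rank two, we only keep
track of the total degree.

Sections \ref{S:C}, \ref{S:B}, and \ref{S:D} state the results in types
C, B, and D. The proofs are the same in the three types and are given
afterwards. Section \ref{S:chains} counts the isotropic subbundles of an
arbitrary bundle with flags at $0$ and $\infty$, and Section
\ref{S:proofs} derives the Pieri rules.

\section{The Grassmannian $\IG(n-k,2n)$}
\label{S:C}

\subsection{Schubert cells and rational curves}
\label{S:cells}

Let $\kk$ be a field of characteristic different from $2$. Fix integers
$1\le m\le n$, and set $k=n-m$ and $N=2n$. For $i\in\Z$ write
$\ov\imath=N+1-i$. Let $V$ be a vector space over $\kk$ with basis
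$e_1,\dots,e_N$ and a skew-symmetric form such that $(e_i,e_j)=0$ for
$j\ne\ov\imath$, while $\eps_i=(e_i,e_{\ov\imath})$ equals $1$ for
$i\le n$ and $-1$ for $i>n$. Let $X=\IG(m,2n)$, with tautological
subbundle $\cS$.

An {\em index set} is a subset $P\subset[1,N]$ with $m$ elements such
that $P\cap\ov P=\emptyset$. The Schubert cell $X_P^\circ$ consists of
those $\Sigma$ for which the dimension of
$\Sigma\cap\langle e_1,\dots,e_i\rangle$ jumps exactly at the indices
$i\in P$. Its closure is denoted $X_P$. The opposite cell $X^P_\circ$ is
defined in the same way with the spaces $\langle e_i,\dots,e_N\rangle$.

The degree of a morphism $f:\bP^1\to X$ is $-\deg f^*\cS$. For index
sets $P$, $Q$ and a subspace $L\subset V$, we define varieties
\begin{align*}
M_d(P,Q)&=\{f:\bP^1\to X\mid \deg f=d,\ f(0)\in X_P^\circ,\
f(\infty)\in X^Q_\circ\},\\
M_d(P,Q;L)&=\{(f,\ell)\in M_d(P,Q)\times\bP(L)\mid \ell\subset f(1)\}.
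\end{align*}

Let $\cM=K_0(\mathrm{Var}_\kk)[\LL^{-1}]$, and put
$\qn j=(\LL^j-1)/(\LL-1)\in\Z[\LL^{\pm1}]$ for $j\in\Z$, so that
$\qn j=[\bP^{j-1}]$ when $j\ge0$. On the free $\cM((q))$-module with a
basis element $\xi_P$ for each index set, define operators
\[
\sG\,\xi_P=\sum_{Q,d}\,[M_d(P,Q)]\,q^d\xi_Q,\qquad
\sG_L\,\xi_P=\sum_{Q,d}\,[M_d(P,Q;L)]\,q^d\xi_Q .
\]
Modulo $q$ the matrix of $\sG$ is unitriangular, so $\sG$ is invertible
over $\cM[[q]]$. It plays the part of the quantum metric in quantum
$K$-theory, and we define the {\em Pieri operator} $\sP_L$ by the
equation $\sG_L=\sG\,\sP_L$.

\subsection{Affine permutations}
\label{S:perms}

Let $W$ be the group of bijections $w:\Z\to\Z$ such that $w(i+N)=w(i)+N$
and $w(\ov\imath)=\ov{w(i)}$. It is a Coxeter group of type
$\widetilde C_n$; compare \cite[\S8.4]{BB}. Each simple reflection $s$
exchanges a pair of integers $a<b$, together with the pairs forced by
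the two identities. These pairs are $(i,i+1)$ for $s_i$ with $0\le i<n$,
and $(n,\ov n)$ for $s_n$. The element $ws$ is shorter than $w$ exactly
when $w(a)>w(b)$.

We extend the notation $\xi_P$ to sets of $m$ integers whose residues
modulo $N$ form an index set, by agreeing that subtracting $N$ from one
element multiplies $\xi_P$ by $q$. If $P$ is an index set and
$s(P)\ne P$, then the elements of $P$ which are moved by $s$ all move in
the same direction, because $P\cap\ov P=\emptyset$. We say accordingly
that $s$ {\em lowers} or {\em raises} $P$. Set $\LL_s=\LL$ for every
simple reflection $s$, and define
\[
T_s\,\xi_P=\begin{cases}
\xi_P&\text{if $s(P)=P$},\\
\LL_s\,\xi_{s(P)}&\text{if $s$ lowers $P$},\\
\xi_{s(P)}+(1-\LL_s)\,\xi_P&\text{if $s$ raises $P$}.
\end{cases}
\]
For $w\in W$, let $T_w$ be the product of the operators $T_s$ along a
reduced word for $w$. Proposition \ref{P:model} will show that the choice
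of word does not matter.

These operators determine $\sG$. Let $\tau_P\in W$ add $N$ to the
elements of $P$, subtract $N$ from those of $\ov P$, and fix the rest of
$[1,N]$.

\begin{prop}\label{P:two}
For every index set $P$ and integer $a\ge1$ we have
\[
\sG^{-1}\xi_P\equiv q^{am}\,T_{\tau_P^a}\,\xi_P\pmod{q^a}.
\]
In particular, each class $[M_d(P,Q)]$ is a polynomial in $\LL$.
\end{prop}

The proof is given in Section \ref{S:count}.

\subsection{Motivic Pieri rule}
\label{S:rule}

Given an isotropic vector $v=\sum x_je_j$, we regard $x_j$ and $\eps_j$
as $N$-periodic functions of $j\in\Z$, and set
\[
g_c(v)=\sum_{0<j\le c}\eps_j\,x_jx_{\ov\jmath}\qquad(0\le c\le N).
\]
Since $g_N(v)=(v,v)=0$, this too extends to an $N$-periodic function of
$c\in\Z$.

\begin{defn}\label{D:pattern}
For a pair $\pi=(C,U)$ of subsets of $\Z$ with $C\neq\emptyset$, let
$Z_\pi\subset\bP(V)$ be the variety of isotropic lines
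$\langle v\rangle$ such that $C$ is a level set of the function
$c\mapsto g_c(v)$ and
\[
U=\{j\mid j-1\in C,\ j\in C,\ x_j\ne0\}.
\]
We call $\pi$ a {\em pattern} if $Z_\pi$ is not empty. In this case put
\[
E=U\cup\{j\in C\mid j-1\notin C\},\qquad
D=U\cup\{j\notin C\mid j-1\in C\},
\]
and define
\[
w_\pi(j)=\begin{cases}
\min\{i\in D\mid i>j\}&\text{if $j\in E$},\\
\max\{i\in \ov D\mid i<j\}&\text{if $j\in\ov E$},\\
j&\text{otherwise}.
\end{cases}
\]
\end{defn}

We will see in Lemma \ref{L:type} that $w_\pi$ is a well defined element
of $W$. The sets $C$ and $U$ are $N$-periodic, so there are finitely
many patterns. We have $C=-C$, since $g_{N-c}=g_c$. The variety $Z_\pi$
is a dense open subset of the irreducible complete intersection with the
following equations.

\smallskip\noindent
(a) $\sum_{c<j\le c'}x_jx_{\ov\jmath}=0$, for consecutive elements
$c<c'$ of $C\cap[0,n]$ with $c'-c\ge2$.

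\smallskip\noindent
(b) $x_j=0$, for each $j\notin U$ such that $j-1$ and $j$ lie in $C$.

\smallskip\noindent
Let $\nu(\pi)$ be the number of quadrics (a). For any subspace
$L\subset V$ we set
\[
\sH_L=\frac{q}{1-q}\,\sum_\pi\,[Z_\pi\cap\bP(L)]\,(T_{w_\pi}-1),
\]
where the sum is over all patterns.

\begin{thm}[Motivic quantum Pieri rule for $\IG(m,2n)$]\label{T:C}
For any subspace $L\subset V$ of dimension $r$ we have
\begin{equation}\label{E:C}
\sP_L=\sH_L+\LL^{r-m+1}q\,\bigl(\qn m-\sP_{L^\perp}\bigr).
\end{equation}
Consequently, $[M_d(P,Q;L)]$ is the coefficient of $q^d\xi_Q$ in
\[
\frac{1}{1-\LL^{2k+2}q^2}\;\sG\,\Bigl(\sH_L-\LL^{r-m+1}q\,\sH_{L^\perp}
+\qn m\,\bigl(\LL^{r-m+1}q-\LL^{2k+2}q^2\bigr)\Bigr)\,\xi_P .
\]
\end{thm}

We prove \eqref{E:C} in Section \ref{S:main}. The second statement
follows by substituting equation \eqref{E:C} for $L^\perp$ into the one
for $L$.

\begin{example}
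Let $X=\IG(1,2)=\bP^1$, and let $L=L^\perp$ be a line other than the two
coordinate axes. It lies in $Z_\pi$ for two patterns, with $C=2\Z$ and
$C=1+2\Z$, and these give $w_\pi=s_0$ and $w_\pi=s_1$. We have
\begin{align*}
(T_{s_0}+T_{s_1}-2)\,\xi_1&=(1+\LL q)\,\xi_2-(1+\LL)\,\xi_1,\\
(T_{s_0}+T_{s_1}-2)\,\xi_2&=(q^{-1}+\LL)\,\xi_1-(1+\LL)\,\xi_2,
\end{align*}
and Theorem \ref{T:C} yields
\[
\sP_L\,\xi_1=\frac{q\,(\xi_2-\xi_1)}{1-q},\qquad
\sP_L\,\xi_2=\frac{\xi_1-q\,\xi_2}{1-q}.
\]
Since $\sG\xi_1\equiv\xi_1$ and $\sG\xi_2\equiv\xi_2+(\LL-1)\xi_1$ modulo
$q$, we find that $[M_1(1,1;L)]=\LL-2$. Indeed, this variety consists of
the automorphisms of $\bP^1$ for which $f(0)$ and $f(1)$ are prescribed
and $f(\infty)$ avoids three points.
\end{example}

\subsection{Euler characteristics}
\label{S:euler}

For the rest of this section $\kk=\C$. Let $\chi$ be the topological
Euler characteristic, and write $\chi_\pi(L)=\chi(Z_\pi\cap\bP(L))$.

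\begin{cor}\label{C:euler}
For any subspace $L$ and index set $P$, the series
$\sum_{Q,d}\chi(M_d(P,Q;L))\,q^d\xi_Q$ is equal to
\[
\frac{mq}{1+q}\,\xi_P+\frac{q}{(1-q)(1-q^2)}
\sum_\pi\bigl(\chi_\pi(L)-q\,\chi_\pi(L^\perp)\bigr)
\bigl(\xi_{w_\pi(P)}-\xi_P\bigr).
\]
\end{cor}
\begin{proof}
The diagonal torus acts on $M_d(P,Q)$. It has finitely many fixed points
on $X$, so the maps which it fixes are the constant maps to coordinate
subspaces. Hence $\chi$ sends $\sG$ to the identity. It also sends $\LL$
to $1$ and $T_w\xi_P$ to $\xi_{w(P)}$. Now apply $\chi$ to Theorem
\ref{T:C}.
\end{proof}

For general $L$ the numbers $\chi_\pi(L)$ are given by a product. The
elements of $C\cap[0,n]$ cut the interval $(0,n]$ into nonempty
{\em blocks} $(c,c']$. A block is {\em closed} if both $c$ and $c'$ lie
in $C$, and {\em open} otherwise. Put $\beta=u^2+(1-u)^2$, and let
$s_\pi(u)$ be the product over all blocks of the following weights, in
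which $a=c'-c$.
\[
\begin{array}{ll}
u(1-u)&\text{for a closed block with $a=1$ and $c'\in U\cup\ov U$},\\
u^2&\text{for a closed block with $a=1$ and $c'\notin U\cup\ov U$},\\
2u(1-u)^3\beta^{a-2}&\text{for a closed block with $a\ge2$},\\
(1-u)^2\beta^{a-1}&\text{for an open block}.
\end{array}
\]
Let $\Phi:\Q[u]\to\Q$ be the linear map with $\Phi(u^j)=\max(N-j,0)$.

\begin{prop}\label{P:chiC}
If $L$ is a general translate, under the symplectic group, of a subspace
of dimension $r$, then $\chi_\pi(L)=\Phi(u^{N-r}s_\pi)$.
\end{prop}

This is proved in Section \ref{S:chi}.

\subsection{Gromov-Witten invariants}
\label{S:gw}

Let $1\le p\le n+k$, and let $L$ be the member of dimension $n+k+1-p$ of
a general isotropic flag. The condition $\Sigma\cap L\ne0$ defines the
special Schubert class $\sigma_p$. Suppose that
\begin{equation}\label{E:dim}
\dim X_P-\dim X_Q+d\,\deg(q)=p,
\end{equation}
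where $\deg(q)=n+k+1$. By Kleiman's transversality theorem
$M_d(P,Q;L)$ is finite, and its cardinality is the coefficient of
$q^d[X_Q]$ in the quantum product $\sigma_p\cdot[X_P]$. So Corollary
\ref{C:euler} computes all the numbers in the quantum Pieri rule of
\cite{BKT}. In this case the formula can be freed of signs.

\begin{thm}\label{T:gwC}
If \eqref{E:dim} holds, then there is a bijection, compatible with the
maps to $\bP(L)$, between $M_d(P,Q;L)$ and the disjoint union of the
sets $Z_\pi\cap\bP(L)$ over all patterns with
$q\,\xi_{w_\pi(P)}=q^d\xi_Q$. The coefficient of $q^d[X_Q]$ in
$\sigma_p\cdot[X_P]$ is the sum of $2^{\nu(\pi)}$ over those of these
patterns for which $\codim Z_\pi=n+k-p$.
\end{thm}

The proof is in Section \ref{S:finite}.

\begin{example}
On $\IG(4,12)$ take $p=4$ and $P=\{4,6,8,10\}$, which corresponds to the
$2$-strict partition $(5,3,2,2)$. The pattern with
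$C\cap[0,6]=\{0,1,2,4,6\}$ and $U\cap[1,12]=\{1,2\}$ has two quadratic
and two linear equations, and $w_\pi(P)=\{5,7,9,13\}$. It contributes
$4\,\xi_{\{1,5,7,9\}}$. The pattern with $C\cap[0,6]=\{1,2,3,4,6\}$ and
$U\cap[1,12]=\{2,4,10\}$ has one quadratic and three linear equations,
and it contributes $2q\,\xi_{\{5,7,10,12\}}$. These are the terms
$4\sigma_{(8,4,2,2)}$ and $2\sigma_{(4,2,1)}\,q$ of the product
$\sigma_4\cdot\sigma_{(5,3,2,2)}$ computed in \cite[\S1.5]{BKT}. If
$\dim L$ is increased by one, then for the first pattern
$Z_\pi\cap\bP(L)$ becomes an open subset of a smooth curve of genus one.
\end{example}

\begin{remark}
Let $1\le p\le m$, and take instead the member $L$ of dimension
$n+k+p-1$. Then $\dim(\Sigma\cap L)=p-1+\dim(\Sigma^\perp\cap L^\perp)$.
When \eqref{E:dim} holds we have $\chi(M_d(P,Q))=0$, so
$\chi(M_d(P,Q;L))$ is the number of maps with
$f(1)^\perp\cap L^\perp\ne0$. Thus Corollary \ref{C:euler} also computes
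the quantum products $c_p(\cS^*)\cdot[X_P]$.
\end{remark}

\section{The Grassmannian $\OG(n-k,2n+1)$}
\label{S:B}

\subsection{Motivic Pieri rule}

Let $\kk$ again be any field of characteristic different from $2$. We
take $N=2n+1$ and the symmetric form with $\eps_i=1$ for all $i$, and
set $X=\OG(m,2n+1)$ and $k=n-m$. The definitions of Sections
\ref{S:cells}--\ref{S:rule} are kept, with two changes:
\begin{itemize}
\item[(i)] we set $\LL_{s_0}=1$;
\item[(ii)] every pattern $(C,U)$ is required to satisfy $0\in C$.
\end{itemize}
Thus $C$ is now the zero set of $c\mapsto g_c(v)$, and $C=-C$ because
$g_{N-c}=-g_c$. The varieties $Z_\pi$ partition the quadric of isotropic
lines. Proposition \ref{P:two} remains valid. When $k=0$, our degree is
twice the usual one.

\begin{thm}[Motivic quantum Pieri rule for $\OG(m,2n+1)$]\label{T:B}
For any isotropic subspace $L\subset V$ of dimension $r$ we have
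\begin{align*}
\sP_L&=\sH_L+\LL^{r-m}q\,\bigl(\qn m-\sP_{L^\perp}\bigr),\\
\sP_{L^\perp}&=\sH_{L^\perp}+\LL^{2n-r-m}q\,\bigl(\qn m-\sP_L\bigr).
\end{align*}
\end{thm}

This linear system has determinant $1-\LL^{2k}q^2$, so it determines both
operators. Every member of an isotropic flag is of the form $L$ or
$L^\perp$, so all special Schubert conditions are covered.

\subsection{Euler characteristics and Gromov-Witten invariants}

Let $\kk=\C$. The proof of Corollary \ref{C:euler} shows that it holds
unchanged whenever $L$ or $L^\perp$ is isotropic. Define $s_\pi$ as
before, except that an open block now has weight
$2u(1-u)^2\beta^{a-1}$, and an extra factor $u$ is included if $n\in C$.

\begin{prop}\label{P:chiB}
Let $L$ be the member of dimension $r$ of a general isotropic flag. Then
$\chi_\pi(L)=\Phi(\psi_r s_\pi)$, where
\[
\psi_r=\begin{cases}
\frac12u^{N-r-1}(1+u)&\text{if $2r\le N$},\\
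u^{N-r}+\frac12(-1)^Nu^{r-1}(1-u)&\text{if $2r>N$}.
\end{cases}
\]
\end{prop}

\begin{thm}\label{T:gwB}
Assume that $k\ge1$. Let $L$ be a member of a general isotropic flag such
that the condition $\Sigma\cap L\ne0$ defines a special Schubert class
$\tau$ of codimension $p\ge1$. Suppose that \eqref{E:dim} holds, with
$\deg(q)=N-m-1$. Then there is a bijection as in Theorem \ref{T:gwC}, and
the coefficient of $q^d[X_Q]$ in $\tau\cdot[X_P]$ is the sum of the
cardinalities $\#(Z_\pi\cap\bP(L))=\chi_\pi(L)$ over all patterns with
$q\,\xi_{w_\pi(P)}=q^d\xi_Q$.
\end{thm}

\section{The Grassmannian $\OG(n-k,2n)$}
\label{S:D}

\subsection{Motivic Pieri rule}

Finally we take $N=2n\ge4$ and the symmetric form with $\eps_i=1$, over
any field of characteristic different from $2$. (In \cite{BKT} this
dimension is written $2n+2$.) Let $X=\OG(m,2n)$ and $k=n-m$. When $k=0$
we include both components in $X$. When $k=1$, the degree of a map is the
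sum of its two partial degrees. We make the changes (i) and (ii) of
Section \ref{S:B}, and we also set $\LL_{s_n}=1$. Proposition
\ref{P:two} again remains valid.

\begin{thm}[Motivic quantum Pieri rule for $\OG(m,2n)$]\label{T:D}
For any isotropic subspace $L\subset V$ of dimension $r$ we have
\begin{align*}
\sP_L&=\sH_L+\LL^{r-m}q\,\bigl(\qn m-\sP_{L^\perp}\bigr),\\
\sP_{L^\perp}&=\sH_{L^\perp}+\LL^{2n-r-m-1}q\,\bigl(\qn m-\sP_L\bigr)
+(\LL^k-\LL^{k-1})\,q\,\bigl(\qn m-\sP_{L^\perp}\bigr).
\end{align*}
\end{thm}

Here the determinant of the system is $(1+\LL^kq)(1-\LL^{k-1}q)$.

\begin{remark}
In each of the three types, the rule for a single isotropic line holds
over every extension of $\kk$. By principle (F) of Section
\ref{S:models}, it may therefore be summed over the lines in any
subvariety $Y$. This expresses the class of the pairs $(f,\ell)$ with
$\ell\in Y$ and $\ell\subset f(1)$ in terms of the varieties
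$Z_\pi\cap Y$ and $\{(\ell,\ell')\in Y\times Z_\pi\mid\ell\perp\ell'\}$.
In particular, arbitrary subspaces $L$ can be treated in the orthogonal
types as well.
\end{remark}

\subsection{Euler characteristics and Gromov-Witten invariants}

Let $\kk=\C$. Corollary \ref{C:euler} holds whenever $L$ or $L^\perp$ is
isotropic, because the last term in Theorem \ref{T:D} vanishes at
$\LL=1$. Every pattern has $n\in C$, so all blocks are closed, and we
define $s_\pi$ as in Section \ref{S:euler}.

\begin{prop}\label{P:chiD}
Theorem \ref{T:gwB} holds for $\OG(m,2n)$ when $k\ge2$. The formula of
Proposition \ref{P:chiB} holds unless $r=n$ and $U\cup\ov U=\Z$. In that
case $Z_\pi$ is dense in a maximal linear subspace of the quadric, and
$\chi_\pi(L)$ is $1$ or $0$ according as $\bP(L)$ meets this subspace or
not.
\end{prop}

\section{Isotropic subbundles and lattice chains}
\label{S:chains}

From now on $V$ is of any of the three types.

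\subsection{Models}
\label{S:models}

We will use the following standard principle.

\smallskip\noindent
(F) {\em Let $Y_1,\dots,Y_l$ be constructible sets over a variety $Z$,
and let $c_i\in\Z[\LL^{\pm1}]$. If $\sum c_i[(Y_i)_z]=0$ over the residue
field of every scheme point $z\in Z$, then $\sum c_i[Y_i]=0$.}

\smallskip\noindent
Indeed, a relation at a generic point of $Z$ involves finitely many
varieties and isomorphisms. These spread out over an open subset, and one
concludes by noetherian induction.

Let $K$ be an extension field of $\kk$. Put $A=K[t,t^{-1}]$, and let
$\cO_0$ and $\cO_\infty$ be the local rings of $\bP^1_K$ at $t=0$ and
$t=\infty$. All lattices below lie in $V\otimes K(t)$.

\begin{defn}
A {\em model} $\cV$ over $K$ consists of a self-dual $A$-lattice
$\Omega$, an increasing chain of $\cO_0$-lattices $(\La_i)_{i\in\Z}$, and
a decreasing chain of $\cO_\infty$-lattices $(\La^i)_{i\in\Z}$. We
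require that the successive quotients have dimension one, that
$\La_{i-N}=t\La_i$ and $\La^{i-N}=t\La^i$, and that
\[
\La_{N-i}=\{y\mid(y,\La_i)\subset t\cO_0\},\qquad
\La^{N+2-i}=\{y\mid(y,\La^i)\subset t^{-1}\cO_\infty\}.
\]
\end{defn}

The lattices $\Omega$, $\La_N$, and $\La^1$ define a vector bundle on
$\bP^1$ with a nondegenerate form, which we also denote by $\cV$. The two
chains give isotropic flags in its fibers at $0$ and $\infty$. Define
$e_j$ for all $j\in\Z$ by $e_{j-N}=te_j$. In the {\em standard model} we
have $\Omega=V\otimes A$, the lattice $\La_i$ is generated by the $e_j$
with $j\le i$, and $\La^i$ is generated by the $e_j$ with $j\ge i$.

For $y\ne0$ set $\tp(y)=\min\{i\mid y\in\La_i\}$ and
$\bt(y)=\max\{i\mid y\in\La^i\}$. A $K$-basis $(b_i)_{i\in\Z}$ of
$\Omega$ is {\em adapted} if $\tp(b_i)=i$ and the numbers $w(i)=\bt(b_i)$
are distinct. For such a basis, $\Omega\cap\La_i\cap\La^j$ is spanned by
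the basis vectors which it contains, so
\begin{equation}\label{E:type}
\dim(\Omega\cap\La_i\cap\La^j)=\#\{h\le i\mid w(h)\ge j\}.
\end{equation}
Hence $w$ depends only on $\cV$. We call it the {\em type} of $\cV$.

By the Birkhoff decomposition for $\GL_N$, every model has an adapted
basis with $b_{i-N}=tb_i$, such that each lattice of the model is the
direct sum of its intersections with the lines $K(t)b_1,\dots,K(t)b_N$.
Let $b_1^*,\dots,b_N^*$ be the dual $A$-basis of $\Omega$. The duality
conditions give $\tp(b_i^*)=\ov\imath$ and $\bt(b_i^*)=\ov{w(i)}$, so the
vectors $t^cb_i^*$ form a second adapted basis. It follows that
$w(\ov\imath)=\ov{w(i)}$, and therefore $w\in W$. Every $w\in W$ occurs:
starting from the standard model, replace $\La_i$ by the lattice
generated by the $e_{w(j)}$ with $j\le i$. We call this model $\cV_w$.

\subsection{Counting subbundles}
\label{S:count}

For any extension $K'$ of $K$, a morphism $\bP^1_{K'}\to X$ is the same
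as an isotropic subspace $S\subset V\otimes K'(t)$ of dimension $m$.
Relative to a model $\cV$, such a subspace has a degree
$d(S)=-\deg(S\cap\cV)$ and two index sets
\begin{align*}
P(S)&=\{i\in[1,N]\mid S\cap\La_i\ne S\cap\La_{i-1}\},\\
Q(S)&=\{i\in[1,N]\mid S\cap\La^i\ne S\cap\La^{i+1}\}.
\end{align*}
The degrees relative to $\cV$ and to the standard model differ by a
bounded amount, and the three invariants are determined by rank
conditions. So the subspaces with given invariants form a constructible
set $M_d^\cV(P,Q)$ in a space of morphisms of finite type, and this set is
empty for $d\ll0$. The same is true in families of models. Define
\[
\sG(\cV)\,\xi_P=\sum_{Q,d}\,[M_d^\cV(P,Q)]\,q^d\xi_Q .
\]
For the standard model this is the base change of $\sG$ to $K$, which we
still denote by $\sG$.

\begin{prop}\label{P:model}
If $\cV$ has type $w$, then $\sG(\cV)=\sG\,T_w$, where $T_w$ may be
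computed from any reduced word.
\end{prop}
\begin{proof}
We use induction on the length of $w$, for all fields $K$ at once.
Suppose that $w=1$. Then $\cV$ is the trivial bundle with global sections
$b_1,\dots,b_N$. The values $(b_i,b_j)$ are constant, and they vanish for
$j\ne\ov\imath$ because both flags are isotropic. After rescaling the
$b_i$, the map $e_i\mapsto b_i$ preserves the form up to a scalar and
carries the standard model to $\cV$. It induces a bijection between the
$K'$-points of $M_d(P,Q)$ and of $M_d^\cV(P,Q)$, for every $K'$. The
graph of this bijection is constructible, and (F) applied to its two
projections gives $\sG(\cV)=\sG$.

Now let $s$ be the last letter of a reduced word for $w$. Let $a<b$ be the
pair attached to $s$ in Section \ref{S:perms}, so that $w(a)>w(b)$, and
put $B=\La_b/\La_{a-1}$. Let $\Pi$ be the variety of models obtained from
$\cV$ by varying only $\La_a$, together with the lattices derived from it
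by duality and by multiplication with powers of $t$. Such a model is
determined by the line $\La_a/\La_{a-1}\subset B$.

If $s=s_i$ with $0<i<n$, this line is arbitrary. If $s=s_0$ or $s=s_n$,
then the reduction modulo $t$ of $t^{-1}(\ ,\,)$ or of $(\ ,\,)$,
respectively, is a nondegenerate form on $B$, and the line must be
isotropic. We find that $\Pi$ consists of two rational points if
$\LL_s=1$, and that $\Pi\cong\bP^1$ otherwise. (For $s_n$ in type B, it
is a conic with a rational point.) Thus $[\Pi]=\LL_s+1$.

We claim that every member $\cV'\ne\cV$ of $\Pi$ has type $ws$. Equation
\eqref{E:type}, applied to the lattices which are not varied, shows that
the type of $\cV'$ is $w$ or $ws$. Since $w(a)$ is the largest value of
$w$ on $[a,b]$, in a member of type $w$ the line $\La_a/\La_{a-1}$ is the
image of $\Omega\cap\La_b\cap\La^{w(a)}$ in $B$. This image is the same
for all members of $\Pi$, and the claim follows.

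Next we fix $S$ and let the model vary in $\Pi$. The set $Q(S)$ does not
change. Let $S_B$ be the image of $S\cap\La_b$ in $B$; it is isotropic
when $s$ is $s_0$ or $s_n$. For the other reflections we must also
consider the image $S'_B$ of $S\cap\La_{N-a+1}$ in the dual space
$B^*=\La_{N-a+1}/\La_{N-b}$. It annihilates $S_B$, as $S$ is isotropic.
There are two cases.

If none of these images is a line, then $P(S)$ and $d(S)$ are constant on
$\Pi$, and $s$ fixes $P(S)$.

Otherwise there is a unique member of $\Pi$ whose line is $S_B$ or the
annihilator of $S'_B$; the two descriptions agree when both images are
lines. On all the other members, $S$ has the same invariants $P(S)=P$ and
$d(S)=d$, and $s$ lowers $P$. On the distinguished member, the jumps of
$S\cap\La_\bullet$ occur at $s(P)+N\Z$. The degree there is $d$ if
$s\ne s_0$. If $s=s_0$ it is $d-1$, because $S\cap\La_N$ has become
larger; this is compensated by the factor $q$ in
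$\xi_{s_0(P)}=q\,\xi_{(P\ssm\{1\})\cup\{N\}}$.

On the other hand, $T_s+\LL_s$ multiplies $\xi_P$ by $\LL_s+1$ when $s$
fixes $P$, and when $s$ lowers $P$ we have
\[
(T_s+\LL_s)\,\xi_P=\LL_s\,(\xi_P+\xi_{s(P)}),\qquad
(T_s+\LL_s)\,\xi_{s(P)}=\xi_P+\xi_{s(P)} .
\]
Choose a rational point $\cV_1\ne\cV$ of $\Pi$, and compute the classes
of the sets of pairs $(\cV',S)$ with given invariants by applying (F) to
the two projections. Projecting to $\cV'$ and using the induction
hypothesis gives the left side of the equation below. Projecting to $S$,
and sorting the subspaces by their invariants relative to $\cV_1$, gives
the right side:
\[
\sG(\cV)+\LL_s\,\sG\,T_{ws}=\sG(\cV_1)\,(T_s+\LL_s).
\]
Since $\sG(\cV_1)=\sG\,T_{ws}$, we conclude that
$\sG(\cV)=\sG\,T_{ws}T_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:two}]
For $w=\tau_P^a$ we have
$\cV_w\cong\cO(a)^m\oplus\cO^{N-2m}\oplus\cO(-a)^m$. The first summand
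comes from the subspace $S_0$ spanned by the $e_j$ with $j\in P$, which
has $P(S_0)=Q(S_0)=P$ and $d(S_0)=-am$. Any other subbundle of rank $m$
meets this summand in a sheaf of degree at most $a(m-1)$, and its image in
the quotient has degree at most $0$. Thus $d(S)\ge-am+a$ for $S\ne S_0$.
Proposition \ref{P:model} now gives
$\sG(q^{am}T_w\xi_P)\equiv\xi_P$ modulo $q^a$, and we apply $\sG^{-1}$.
It follows that the coefficients of $\sG^{-1}$ are polynomials in $\LL$.
The same holds for its inverse, since it is unitriangular modulo $q$.
\end{proof}

\section{Proofs of the Pieri rules}
\label{S:proofs}

\subsection{Modifications at $t=1$}

Let $(\Omega,\La_\bullet,\La^\bullet)$ be the standard model over $K$,
and let $v=\sum x_je_j$ be a nonzero isotropic vector in $V\otimes K$. Let
$z\in K$ be arbitrary in type C, and let $z=0$ in types B and D. Set
\[
y_c=\frac1{1-t}\sum_{c-N<j\le c}x_je_j
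=\frac{-1}{1-t^{-1}}\sum_{c<j\le c+N}x_je_j\qquad(c\in\Z).
\]
Then $y_N=v/(1-t)$ and $y_c-y_{c-1}=x_ce_c$. On the $A$-lattice
$\Omega^+=\Omega\oplus Ky_N$, define a $K$-linear form $\varphi$ by
$\varphi(y)=(y(1),v)$ for $y\in\Omega$ and $\varphi(y_N)=z$. It satisfies
\[
\varphi(e_j)=\eps_jx_{\ov\jmath},\qquad\varphi(y_c)=z+g_c(v),\qquad
\varphi(ty)=\varphi(y).
\]
So $\Omega_{v,z}=\ker\varphi$ is an $A$-lattice. It is generated by
$\Omega\cap\ker\varphi$ and the isotropic vector $y_N-zv'$, where
$v'\in V\otimes K$ satisfies $(v',v)=1$. The pairings of these generators
lie in $A$. As $\Omega_{v,z}$ and $\Omega$ both have colength one in
$\Omega^+$, it follows that $\Omega_{v,z}$ is self-dual. We obtain a model
$\cV_{v,z}=(\Omega_{v,z},\La_\bullet,\La^\bullet)$, which is unchanged
when $(v,z)$ is replaced by $(cv,c^2z)$ with $c\in K^\times$.

\begin{lemma}\label{L:type}
Let $C=\{c\mid z+g_c(v)=0\}$. If $C$ is empty, then $\cV_{v,z}$ has type
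$1$. Otherwise it has type $w_\pi$, where $\pi=(C,U)$ is the pattern with
$\langle v\rangle\in Z_\pi$.
\end{lemma}
\begin{proof}
Let $I=\{j\mid x_j\ne0\}$. For $j\in I$, put $b_j=y_j$ and let
$\gamma(j)$ be the next element of $I$. For $j\notin I$, put $b_j=e_j$ and
$\gamma(j)=j$. The $b_j$ form a $K$-basis of $\Omega^+$, with
$\tp(b_j)=j$ and $\bt(b_j)=\gamma(j)$. For $j\in I$, the vector $y_c$ is
constant for $j\le c<\gamma(j)$, so these integers $c$ lie either all in
$C$ or all outside $C$. Define
\[
J=(I\ssm C)\cup\{j\in C\ssm I\mid x_{\ov\jmath}\ne0\}.
\]
Then $\varphi(b_j)\ne0$ for $j\in J$. The set $J$ is periodic. It is not
empty, for if $I\subset C$ then $C=\Z$, all products $x_jx_{\ov\jmath}$
vanish, and $\ov I\subset J$. If $j\in J$, then no element of $J$ lies
strictly between $j$ and $\gamma(j)$. Hence $\gamma$ is strictly
increasing on $J$.

We now correct each $b_j$ to a vector $b'_j$ in $\ker\varphi$. If
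$\varphi(b_j)=0$, let $b'_j=b_j$. If $\varphi(b_j)\ne0$ and $j\notin J$,
then $j\notin I\cup C$. The last element $i$ of $I$ before $j$ then
belongs to $J$, and we subtract a multiple of $b_i$ from $b_j$. This
changes neither $\tp$ nor $\bt$, since $i<j<\gamma(i)$. Finally, if
$j\in J$ has predecessor $j'$ in $J$, we subtract a multiple of $b_{j'}$
from $b_j$. This gives $\tp(b'_j)=j$ and $\bt(b'_j)=\gamma(j')$.

The space $\Omega^+$ is spanned by the $b'_j$ with $j\notin J$ and the
$b_j$ with $j\in J$. On the span of the latter, the kernel of $\varphi$ is
spanned by the $b'_j$ with $j\in J$. So the $b'_j$ form an adapted basis
of $\Omega_{v,z}$, and the type of $\cV_{v,z}$ is
\[
w(j)=\gamma(j)\ \text{ for $j\notin J$},\qquad
w(j)=\gamma(j')\ \text{ for $j\in J$}.
\]

It remains to compare this with Definition \ref{D:pattern}. From
$g_j-g_{j-1}=\eps_jx_jx_{\ov\jmath}$ we get $E=I\cap C$ and
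$D=\{j\in I\mid j-1\in C\}$. As $C=N-C$, it follows that
\[
\ov E=\{j\mid j-1\in C,\ x_{\ov\jmath}\ne0\},\qquad
\ov D=\{j\in C\mid x_{\ov\jmath}\ne0\}.
\]
The same identity shows that
\begin{equation}\label{E:J}
\text{if $j-1\in C$, then $j\in J$ exactly when $x_{\ov\jmath}\ne0$.}
\end{equation}
Thus $E=I\ssm J$ and $\ov E=\{j\in J\mid j-1\in C\}$, and these sets are
disjoint.

If $j\in E$, then $w(j)=\gamma(j)$ lies in $D$. It is the first element of
$D$ after $j$, because $D\subset I$.

Let $j\in\ov E$. If $j'\notin I$, then $\gamma(j')=j'\in\ov D$. If
$j'\in I$, then $[j',\gamma(j')-1]$ is disjoint from $C$, so
$\gamma(j')<j$. Therefore $\gamma(j')\in I\ssm J\subset C$, and again
$\gamma(j')\in\ov D$. The integers $h$ with $\gamma(j')<h<j$ are not in
$J$, so \eqref{E:J} shows, by induction on $h$, that $x_{\ov h}=0$ and
$h\in C$. Hence $w(j)$ is the last element of $\ov D$ before $j$.

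If $j\notin E\cup\ov E$, then either $j\notin I\cup J$, or $j\in J$ and
$j-1\notin C$. In the second case $j\in I$, and $j'$ is the preceding
element of $I$. In both cases $w(j)=j$. This also proves that $w=1$ when
$C$ is empty.
\end{proof}

\begin{lemma}\label{L:degree}
Let $S$ correspond to a map $f$ of degree $d$, and put $\Sigma=f(1)$. If
$v\notin\Sigma^\perp$, then $S$ has degree $d+1$ relative to $\cV_{v,z}$.
If $v\in\Sigma$, it has degree $d-1$ for exactly one of the allowed values
of $z$. In all other cases it has degree $d$.
\end{lemma}
\begin{proof}
If $v\notin\Sigma$, then $S\cap\Omega^+=S\cap\Omega$, and $\varphi$
vanishes on this module if and only if $v\in\Sigma^\perp$. Suppose that
$v\in\Sigma$, and choose $y=v+(1-t)y'\in S$ with $y'\in\Omega$. Then
$\varphi$ vanishes on $S\cap\Omega$, and
$S\cap\Omega^+=(S\cap\Omega)\oplus K(y_N+y')$. So the degree is $d-1$ if
$z+(y'(1),v)=0$, and it is $d$ otherwise. When the form is symmetric, the
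equation $(y,y)=0$ forces $(y'(1),v)=0$, so the first case occurs for
$z=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{T:C}, \ref{T:B}, and \ref{T:D}}
\label{S:main}

Let $L$ be any subspace of $V$, and let $Y\subset\bP(L)$ be the variety of
isotropic lines in $L$. Let $\widehat Y$ be the variety of allowed pairs
$(v,z)$ with $\langle v\rangle\in Y$, up to scaling. It is a line bundle
over $Y$ in type C, and it equals $Y$ otherwise. In all cases its fibers
have class $\LL_{s_0}$. Define $\sG'_L$ in the same way as $\sG_L$, using
the pairs $(f,\ell)$ with $\ell\in Y$ and $\ell\not\subset f(1)^\perp$.

\begin{prop}\label{P:hecke}
We have $\sG_L=\sG\,\sH_L+\LL_{s_0}\,q\,\sG'_L$.
\end{prop}
\begin{proof}
We sum the operators $\sG(\cV_{v,z})-\sG$ over $\widehat Y$, applying (F)
in two ways. The locus in $\widehat Y$ which gives a pattern $\pi$ in
Lemma \ref{L:type} is isomorphic to $Z_\pi\cap\bP(L)$, because
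$z=-g_c(v)$ for $c\in C$. By that lemma and Proposition \ref{P:model}, the
sum is
\[
\sG\,\sum_\pi\,[Z_\pi\cap\bP(L)]\,(T_{w_\pi}-1).
\]
On the other hand, the sets $P(S)$ and $Q(S)$ are the same for
$\cV_{v,z}$ as for the standard model. If we first fix $S$, then Lemma
\ref{L:degree} shows that the sum is
\[
(q^{-1}-1)\,\sG_L+\LL_{s_0}(q-1)\,\sG'_L .
\]
Now multiply both expressions by $q/(1-q)$.
\end{proof}

It remains to compute $\sG'_L$. Let $r=\dim L$. For a point $\Sigma$ of
$X$ over any field, set $i=\dim(\Sigma\cap L^\perp)$ and
$j=\dim(\Sigma\cap L)$. The space $R=L\cap\Sigma^\perp$ has dimension
$r-m+i$.

Suppose that the form is skew-symmetric or that $L$ is isotropic. Then
$Y=\bP(L)$, and
\[
[Y\ssm\bP(R)]=\qn r-\qn{r-m+i}=\LL^{r-m}\bigl(\qn m-\qn i\bigr).
\]
By (F) we obtain $\sG'_L=\LL^{r-m}(\qn m\,\sG-\sG_{L^\perp})$. We insert
this in Proposition \ref{P:hecke} and multiply on the left by $\sG^{-1}$.
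This gives \eqref{E:C} and the first equations in Theorems \ref{T:B} and
\ref{T:D}.

Suppose next that the form is symmetric and that $L^\perp$ is isotropic.
The space $R^\perp=L^\perp+\Sigma$ is a sum of two isotropic subspaces, so
its quotient by its radical is hyperbolic, of dimension $2(m-j)$. Hence
the radical of $R$ has dimension $\rho=N-r-m-i+2j$. The nondegenerate
quotient of $R$ has dimension $h=\dim R-\rho$, and it is split because it
is Witt equivalent to $V$. Let $\delta=1$ if $N$ is even and $\delta=0$
otherwise. The quadric of this quotient has class
$\qn{h-1}+\delta\,\LL^{h/2-1}$. When $N$ is even we have $\rho+h/2=k+j$.
Therefore
\[
[Y\cap\bP(R)]=\qn{r-m+i-1}+\delta\,\LL^{k+j-1}.
\]
The same computation with $\Sigma$ replaced by $0$ gives
$[Y]=\qn{r-1}+\delta\,\LL^{n-1}$. Subtracting, we find
\[
[Y\ssm\bP(R)]=\LL^{r-m-1}\bigl(\qn m-\qn i\bigr)
+\delta\,(\LL^k-\LL^{k-1})\bigl(\qn m-\qn j\bigr),
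\]
and thus
\[
\sG'_L=\LL^{r-m-1}\bigl(\qn m\,\sG-\sG_{L^\perp}\bigr)
+\delta\,(\LL^k-\LL^{k-1})\bigl(\qn m\,\sG-\sG_L\bigr).
\]
After exchanging the names of $L$ and $L^\perp$, Proposition
\ref{P:hecke} gives the second equations in Theorems \ref{T:B} and
\ref{T:D}. \qed

\subsection{The case of dimension zero}
\label{S:finite}

We prove Theorems \ref{T:gwC} and \ref{T:gwB} and the first statement of
Proposition \ref{P:chiD}. Let $\mathcal T$ be the set of pairs consisting
of a point $(v,z)\in\widehat Y$ and a subspace $S$ with invariants $P$,
$Q$, and $d-1$ relative to $\cV_{v,z}$. By Lemma \ref{L:degree},
$\mathcal T$ is the disjoint union of three parts. The first is a copy of
$M_d(P,Q;L)$. The second lies over $M_{d-1}(P,Q)$, and on it
$v\in f(1)^\perp$. The third lies over $M_{d-2}(P,Q)$.

By Kleiman's theorem and \eqref{E:dim}, the variety $M_{d-a}(P,Q)$ is
empty or has dimension $p-a\deg(q)$. We have $p\le\deg(q)$, so the third
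part is empty. So is the second, unless $p=\deg(q)$. This equality occurs
only in the orthogonal types, when $L$ is a line. In that case
$M_{d-1}(P,Q)$ is finite, and a general isotropic line lies in none of the
finitely many spaces $f(1)^\perp$. We conclude that
$\mathcal T=M_d(P,Q;L)$, a finite set.

The fibers of $\mathcal T\to\widehat Y$ are therefore finite, and
Proposition \ref{P:model} gives their Euler characteristics. Over a point
of type $w$, the fiber is a single point if $\xi_{w(P)}=q^{d-1}\xi_Q$, and
it is empty otherwise. Points with $C=\emptyset$ exist only in type C.
Their fibers are empty, since $P=Q$ and $d=1$ would give $p=\deg(q)$.
Together with Lemma \ref{L:type}, this yields the required bijection.

In type C the group acts transitively on $\bP(V)$. By Kleiman's theorem, a
finite set $Z_\pi\cap\bP(L)$ is nonempty exactly when
$\codim Z_\pi=\dim L-1$. Its cardinality is then the degree
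$2^{\nu(\pi)}$ of the closure of $Z_\pi$. \qed

\subsection{General linear sections}
\label{S:chi}

We finally prove the formulas for $\chi_\pi(L)$. We use two known facts
about Chern--Schwartz--MacPherson classes.

Let $Z\subset\C^a$ be a constructible cone. Write $c_{\rm SM}(\bP(Z))$ as
a polynomial of degree less than $a$ in the hyperplane class $h$, and
define a polynomial $s(Z)$ in $u=h/(1+h)$, of degree at most $a$, by
\[
(1+h)^a\,s(Z)=c_{\rm SM}(\bP(Z))+\chi(Z)\,h^a .
\]
Then $s$ is additive, and $s(Z\times Z')=s(Z)\,s(Z')$ by a theorem of
Aluffi and Marcolli \cite{AM}.

Next, let $Z$ and $Y$ be constructible subsets of a projective homogeneous
space $B$. Sch\"urmann's formula for transversal intersections \cite{Sc},
combined with Kleiman's theorem, states that for a general translate $gY$
we have
\begin{equation}\label{E:csm}
\chi(Z\cap gY)=\int_B c_{\rm SM}(Z)\,c_{\rm SM}(Y)\,c(T_B)^{-1}.
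\end{equation}

We claim that $s_\pi$ is the value of $s$ on the cone defined by the
equations and inequations of $Z_\pi$. This cone is a product with one
factor for each block. (In type B the coordinate $x_{n+1}$ is attached to
the open block, and it vanishes if there is none.) Closed blocks of length
one are accounted for by $s(\{0\})=u$ and $s(\C^*)=1-u$. For the other
blocks we start from the nondegenerate quadric cone in $\C^b$. By the
adjunction formula its polynomial is $2u/(1+u)$ modulo $u^b$, and its
value at $u=1$ is $1$. So this polynomial is
\[
\kappa_b=\frac{2u+(-u)^b(1-u)}{1+u}.
\]
A computation gives
\[
\Gamma:=\sum_{a\ge0}\kappa_{2a}\,\zeta^a
=\frac{1-\beta\zeta}{(1-\zeta)(1-u^2\zeta)},\qquad
\sum_{a\ge0}\kappa_{2a+1}\,\zeta^a
=\frac{u\,(1-(2u-1)\zeta)}{(1-\zeta)(1-u^2\zeta)}.
\]

Consider the partial sums $x_1x'_1+\dots+x_cx'_c$, for $1\le c\le a$, as
functions on $\C^{2a}$. Let $O_a$ be the value of $s$ on the cone where
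none of them vanishes, and let $F_a$ be its value on the cone where only
the last one vanishes. Let $O'_a$ be its value on the part of the quadric
$2\sum x_jx'_j+x^2=0$ in $\C^{2a+1}$ where none of them vanishes. Sorting
points by their vanishing partial sums, we get
\[
\Gamma\sum_{a\ge0}O_a\zeta^a=\frac1{1-\zeta},\qquad
\Gamma\Bigl(1-\sum_{a\ge1}F_a\zeta^a\Bigr)=1,\qquad
\Gamma\sum_{a\ge0}O'_a\zeta^a=\sum_{a\ge0}\kappa_{2a+1}\zeta^a .
\]
Therefore $O_a=(1-u)^2\beta^{a-1}$ and $O'_a=2u(1-u)^2\beta^{a-1}$ for
$a\ge1$, while $F_a=2u(1-u)^3\beta^{a-2}$ for $a\ge2$. This proves the
claim.

Observe that $\Phi(u^j)=\int_{\bP(V)}(1+h)^Nu^j$. In type C we apply
\eqref{E:csm} with $B=\bP(V)$ and $Y=\bP(L)$. Here
$c_{\rm SM}(Y)/c(T_B)=u^{N-r}$, and Proposition \ref{P:chiC} follows.

In types B and D, let $B$ be the quadric and $Y=B\cap\bP(L)$. Unless
$2r=N$, the class $c_{\rm SM}(Y)/c(T_B)$ is invariant under the full
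orthogonal group, so it is the restriction of a polynomial $\psi(u)$ with
rational coefficients. Pushing forward to $\bP(V)$, we see that
$2u\psi/(1+u)$ agrees modulo $u^N$ with the value of $s$ on the cone over
$Y$. This value is $u^{N-r}$ if $2r\le N$, and $u^{N-r}\kappa_{2r-N}$
otherwise. We may therefore take $\psi=\psi_r$, and \eqref{E:csm} gives
$\chi_\pi(L)=\Phi(\psi_rs_\pi)$.

When $2r=N$, the same argument computes the average of $\chi_\pi(L)$ over
the two families of maximal isotropic subspaces. If some $j$ lies outside
$U\cup\ov U$, then exchanging $x_j$ and $x_{\ov\jmath}$ preserves $Z_\pi$
and exchanges the families, so the two values are equal. Otherwise $Z_\pi$
is the dense torus in $\bP\langle e_j\mid j\in U\cap[1,N]\rangle$, and a
general $\bP(L)$ meets this linear space in a general point or not at all.
This completes the proofs of Propositions \ref{P:chiB} and \ref{P:chiD}.
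\qed

\end{document}
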